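\documentclass[12pt]{amsart}
\usepackage[a4paper,width=160mm,height=250mm,centering]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\parskip=\smallskipamount

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\wt}{\widetilde}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}
\title{The Hodge conjecture outside a thin tube}
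\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every rational cohomology class of degree $2k\ge 2q-2$ on a compact $q$-complete domain is analytic, provided that the domain has a defining function which is strongly plurisubharmonic along the fibres of a holomorphic map to a manifold of dimension $q-1$. The bound on $k$ is sharp. It follows that if $Y$ is a projective manifold and $T$ is any neighborhood of a complete intersection of dimension $p-1$, then all rational homology of $Y$ in degrees at most $2p$, whatever its Hodge type, is carried by the union of $T$ and an algebraic set of dimension $p$. The same assertion for Hodge classes, with $p-2$ in place of $p-1$, is equivalent to the Hodge conjecture.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An \emph{analytic cycle} of codimension $k$ in a complex manifold is a locally finite linear combination of irreducible closed subvarieties of codimension $k$. It has a cohomology class of degree $2k$, and classes obtained in this way are called \emph{analytic} \cite{AH}. On a projective manifold every analytic class is of type $(k,k)$, and the Hodge conjecture predicts the converse for rational coefficients.

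On a compact domain $M$ with boundary one allows cycles that are defined only near $M$. The restriction on the type may then disappear, and one can ask whether \emph{all} classes are analytic. Forstneri\v c, Smrekar and Sukhov \cite{FSS} proved this for a $q$-complete domain of dimension $n>q$ in the highest degree where cohomology can occur, $2k=n+q-1$. They asked what happens on $q$-complete manifolds in lower degrees, with rational coefficients. We answer this question for the following domains.

\begin{defn}
Let $\pi\colon X\to B$ be a holomorphic map of complex manifolds. A smooth function $\rho\colon X\to\R$ is \emph{$\pi$-convex} if its Levi form is positive definite on $\ker d\pi_x$ for every $x\in X$. A compact set $M=\{\rho\le0\}$, with $d\rho\neq0$ on $\{\rho=0\}$, is a \emph{fibred $q$-complete domain} if $\rho$ is $\pi$-convex for some $\pi$ with $\dim B=q-1$.
\end{defn}

The map $\pi$ need not be a submersion, and $B$ need not be compact or K\"ahler.

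\begin{theorem}\label{th:main}
Let $M$ be a fibred $q$-complete domain in a complex manifold $X$ of dimension $n$, and let $1\le q-1\le k\le n$. Then every class in $H^{2k}(M;\Q)$ is analytic.

More precisely, there is an integer $\nu\ge1$, depending only on $n$, such that for every $u\in H^{2k}(M;\Z)$ the class $\nu u$ is Poincar\'e dual to $f_{1*}[V_1]-f_{2*}[V_2]$, where $V_1,V_2$ are Stein manifolds of dimension $p=n-k$ and $f_i\colon V_i\to X$ are holomorphic maps with $f_i^{-1}(M)$ compact.
\end{theorem}

Recall that a function on an $n$-dimensional manifold is \emph{$q$-convex} if its Levi form has at least $n-q+1$ positive eigenvalues everywhere. A manifold is \emph{$q$-complete} if it has a $q$-convex exhaustion function, and a \emph{$q$-complete domain} is a compact regular sublevel set of a $q$-convex function. Since $\dim\ker d\pi_x\ge n-q+1$, a fibred $q$-complete domain is $q$-complete.

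The basic example goes back to Andreotti and Norguet \cite{AN}. Let $Y$ be a projective manifold, let $s_0,\dots,s_{q-1}$ be sections of an ample line bundle with a positively curved metric, and let $A$ be their common zero set. On $X=Y\setminus A$ put
\begin{equation}\label{eq:AN}
 \pi=[s_0:\dots:s_{q-1}]\colon X\to\CP^{q-1},\qquad \rho=-\log\sum_i\|s_i\|^2 .
\end{equation}
The Levi form of $\rho$ is the curvature form minus the pullback of the Fubini--Study form. Hence $\rho$ is a $\pi$-convex exhaustion function, and $X$ is exhausted by fibred $q$-complete domains. The same holds for the product of a Stein manifold with a compact manifold of dimension $q-1$. The main examples in \cite{FSS} are of these two kinds.

The range $k\ge q-1$ is the one suggested by Hodge theory. The obstructions which generalize the condition of type $(k,k)$ come from the groups $H^{2k-i}(\mathring M,\Omega^i)$ with $i<k$, and the Andreotti--Grauert theorem \cite{AG} kills all of them when $k\ge q-1$. The examples in Section \ref{sec:examples} show that Theorem \ref{th:main} fails for $1\le k\le q-2$. They also show that for $k=q-1$ one can dispense neither with the compactness of $M$ nor with the map $\pi$.

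The extreme case $k=q-1$ has the following consequence for all projective manifolds.

\begin{theorem}\label{th:proj}
Let $Y$ be a projective manifold of dimension $n=p+k$, where $p,k\ge1$. Let $A\subset Y$ be the common zero set of $k+1$ sections of an ample line bundle, for instance a complete intersection of dimension $p-1$. For every open neighborhood $T$ of $A$ there is a closed algebraic set $W\subset Y$ of dimension at most $p$ such that
\[
 H_j(W\cup T;\Q)\longrightarrow H_j(Y;\Q)\quad\text{is surjective for all } j\le 2p .
\]
In particular, every class in $H^i(Y;\Q)$ with $i\ge 2k$ vanishes on $Y\setminus(W\cup T)$.
\end{theorem}

Without the tube $T$, the Lefschetz hyperplane theorem gives surjectivity for $j\le p$. The tube doubles this range, although it can be taken arbitrarily thin and, when $\dim A=p-1$, without homology above degree $2p-2$. Note that the image of $H_{2p}(W\cup A;\Q)$ consists of algebraic classes, and the Hodge conjecture says that for a suitable $W$ it contains all Hodge classes. Replacing $A$ by any of its neighborhoods, we obtain every class. If the dimension of $A$ is lowered by one, this flexibility is lost completely.

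\begin{proposition}\label{prop:sharp}
Let $Y$ be a projective manifold, $p\ge2$, and $A\subset Y$ a closed algebraic set of dimension at most $p-2$. There is an open neighborhood $T$ of $A$ such that, for every closed algebraic set $W$ of dimension at most $p$, the image of $H_{2p}(W\cup T;\Q)$ in $H_{2p}(Y;\Q)$ consists of algebraic classes.
\end{proposition}

Thus the Hodge conjecture is equivalent to the conclusion of Theorem \ref{th:proj} for Hodge classes and for tubes around sets of dimension $p-2$. For curves we can use integer coefficients.

\begin{corollary}\label{cor:curves}
Let $Y$ be a connected projective manifold of dimension at least two, and $T\subset Y$ a nonempty open set. There is an algebraic curve $W\subset Y$ such that $H_2(W\cup T;\Z)\to H_2(Y;\Z)$ is surjective.
\end{corollary}

This applies, with $T$ a small ball, to the transcendental classes of a K3 surface and to Koll\'ar's nonalgebraic integral Hodge classes \cite{Kollar}. For products, the extreme case gives an Oka principle for multivalued maps. It holds on the level of cohomology for every target, including hyperbolic ones.

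\begin{corollary}\label{cor:oka}
Let $F\colon S\to B$ be a continuous map from a Stein manifold to a complex manifold, and let $\Omega\Subset S$ be open. There are a complex manifold $V$ with $\dim V=\dim S$, a finite holomorphic map $g\colon V\to\Omega$, a holomorphic map $h\colon V\to B$ and an integer $\nu\ge1$ such that
\[
 g_!\,h^*=\nu F^*\colon H^j(B;\Z)\longrightarrow H^j(\Omega;\Z)\quad\text{for all } j>0,
\]
where $g_!$ is the Gysin homomorphism.
\end{corollary}

We now compare these results with earlier work and describe the method.

The Stein case $q=1$ is classical; see Atiyah and Hirzebruch \cite{AH} and Cornalba and Griffiths \cite{CG}. One writes a multiple of the given class as a Chern class and applies the Oka--Grauert principle. Recently Benoist \cite{Benoist} proved that every integral class of degree at least two on a finite dimensional Stein space vanishes outside a nowhere dense analytic set. Harvey and Lawson \cite{HL} studied a relative Hodge question in projective manifolds, in which the boundary of the cycle is a prescribed submanifold.

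For $q>1$ the closest result is the theorem of \cite{FSS} quoted above. It is confined to the top degree, but there it gives more than Theorem \ref{th:main}: the coefficients are integers, the cycles are made of balls, and no map $\pi$ is needed. Its proof pushes the boundary of a $p$-dimensional cycle outward by the technique of Drinovec Drnov\v sek and Forstneri\v c \cite{DF}. Even away from critical points this requires $p$ positive Levi directions tangent to the level sets, that is, $k\ge q$. So it cannot reach the case $k=q-1$.

We lift the class to a Stein domain $U\subset X\times\overline B$ lying over a Grauert tube of $B$, in the spirit of Jouanolou's trick. Cycles exist on $U$, but one can project them to $X$ only if they stay away from the side of the tube. By Bishop's theorem on special analytic polyhedra \cite{Bishop}, that side can be replaced by a set $\{|t|=1\}$, where $t$ consists of $\ell=2\dim B$ holomorphic functions. We must then find a holomorphic section of a vector bundle which has no zeros on $\{|t|=1\}$ and has a controlled homotopy class there.

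The Oka principle provides a frame on this set that is a polynomial in $\bar t$ with holomorphic coefficients. We remove $\bar t$ by applying the frame to a polynomial vector $v(t)$ of high degree, on which multiplication by $\bar t$ is almost a holomorphic operation. Such a vector needs $\ell$ components in order to have no zeros on the sphere, and this count gives the condition $k\ge q-1$. For $\ell=1$ the device is multiplication by $t^N$, as in the Atiyah--Bott proof of periodicity \cite{AB}. In general it is an elementary form of the symbol calculus of Toeplitz operators \cite{BdM}, combined with Donaldson's peak sections \cite{Donaldson}.

The method leaves the following questions open.

\begin{problem}
Is every class in $H^{2q-2}(M;\Q)$ analytic when $M$ is an arbitrary $q$-complete domain in a projective manifold? In Theorem \ref{th:proj}, which classes in $H_{2p}(Y;\Z)$ are carried by a set $W\cup T$ when $p\ge2$?
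\end{problem}

\section{Topological preliminaries}\label{sec:top}

Coefficients are integers unless indicated. For compact subsets of a manifold we use \v Cech cohomology, which is the direct limit over compact polyhedral neighborhoods. If $L\subset K$ are compact subsets of a complex manifold $U$ of dimension $m$, we have the duality isomorphism \cite[Section VI.8]{Bredon}
\begin{equation}\label{eq:PD}
 H^i(K,L)\cong H_{2m-i}(U\setminus L,U\setminus K),
\end{equation}
and likewise for other coefficients.

Let $M\subset X$ be closed, and let $f\colon V\to X$ be a holomorphic map from a $p$-dimensional Stein manifold with $f^{-1}(M)$ compact. We allow $V$ to be disconnected or empty. We write $f_*[V]\in H_{2p}(X,X\setminus M)$ for the image of the orientation class $[V]\in H_{2p}(V,V\setminus f^{-1}(M))$. This is the class of an effective analytic cycle near $M$. Indeed, if $f^{-1}(M)\subset V'\Subset V$ with $V'$ open, then $f|_{V'}$ is proper over the neighborhood $X\setminus f(\partial V')$ of $M$. It is finite there because $V$ is Stein, so its image, counted with multiplicities, is an analytic cycle.

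Let $E$ be a complex vector bundle of rank $r$ near $K$, and let $s$ be a continuous section of $E|_L$ without zeros. Extending $s$ to $K$ and pulling back the Thom class gives the relative Euler class $e(E,s)\in H^{2r}(K,L)$. It depends only on the homotopy class of $s$ among sections of $E|_L$ without zeros. If $E$ and $s$ are holomorphic near $K$ and $s$ is transverse to the zero section, then $e(E,s)$ corresponds under \eqref{eq:PD} to the orientation class of the submanifold $s^{-1}(0)$.

A \emph{frame} over $L$ is a continuous isomorphism $\Phi\colon L\times\C^r\to E|_L$. We put $c_r(E,\Phi)=e(E,\Phi\epsilon)$, where $\epsilon=(1,0,\dots,0)$. If $(E,\Phi)$ is induced by a map $(K,L)\to(BU(r),*)$, this is the pullback of the universal Chern class $c_r$.

\begin{lemma}\label{lem:add}
For every continuous map $v\colon L\to\C^r\setminus\{0\}$ we have
\[
 e(E,\Phi v)=c_r(E,\Phi)+e(K\times\C^r,v).
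\]
\end{lemma}

\begin{proof}
All data extend to a polyhedral neighborhood of the pair $(K,L)$, where $e(E,s)$ is the primary obstruction to extending $s$ without zeros. Hence $e(E,s)-e(E,s')$ is the coboundary of the primary difference of $s$ and $s'$ \cite[\S36]{Steenrod}. The primary difference lies in $H^{2r-1}(L)$ and depends only on the isomorphism class of $(E|_L,s,s')$. Therefore
\[
 e(E,\Phi v)-e(E,\Phi\epsilon)=e(K\times\C^r,v)-e(K\times\C^r,\epsilon),
\]
and the last term is zero.
\end{proof}

The next lemma is standard. We include a proof because we need a uniform multiple.

\begin{lemma}\label{lem:bundle}
Given $r,m\ge1$, there is an integer $\nu\ge1$ with the following property. For every compact pair $(K,L)$ in an $m$-dimensional complex manifold and every $w\in H^{2r}(K,L)$, there are a vector bundle $E$ of rank $r$ near $K$ and a frame $\Phi$ over $L$ with $c_r(E,\Phi)=\nu w$. If $r=2$, $m=3$ and $H^6(K,L;\Z/2)=0$, one can take $\nu=1$.
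\end{lemma}

\begin{proof}
Let $\mathcal K=K(\Z,2r)$, and let $\mu_a\colon\mathcal K\to\mathcal K$ be multiplication by $a\ge1$. For a finite abelian group $G$ and $i>0$, some $\mu_a$ induces zero on $H^i(\mathcal K;G)$. If $G$ has prime order, this holds because the groups $H_i(\mathcal K;G)$ are finite and their direct limit under the maps $\mu_a$ is $H_i(K(\Q,2r);G)=0$. The general case follows by induction on the order of $G$.

The map $(c_1,\dots,c_r)\colon BU(r)\to\prod_{j=1}^rK(\Z,2j)$ is a rational equivalence of simply connected spaces of finite type, and it is an isomorphism on $\pi_2$. Its Moore--Postnikov tower therefore consists of principal fibrations whose fibres are Eilenberg--MacLane spaces of finite abelian groups. We lift the inclusion of the last factor $\mathcal K$ through this tower, killing each obstruction by composing with some $\mu_a$. After finitely many steps we obtain a based map from the $2m$-skeleton of $\mathcal K$ to $BU(r)$ which pulls $c_r$ back to $\nu$ times the fundamental class, with $\nu=\nu(r,m)$.

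The class $w$ comes from a polyhedral neighborhood $(K',L')$ of $(K,L)$, hence from a map of $K'$ into this skeleton which sends $L'$ to the base point. Composition gives $E$ and $\Phi$.

In the special case we use $c_2\colon BSU(2)\to K(\Z,4)$. Its homotopy fibre is $4$-connected with $\pi_5=\Z/2$. The only obstruction to lifting lies in $H^6(K',L';\Z/2)$, and it vanishes after shrinking $(K',L')$.
\end{proof}

\section{Analytic and geometric preliminaries}\label{sec:analytic}

We use Grauert's Oka principle in the following form \cite{GrauertOka}, \cite{Fbook}. On a Stein manifold every complex vector bundle has a holomorphic structure, and every continuous trivialization of a holomorphic vector bundle is homotopic to a holomorphic one. We also use three standard facts about a Stein manifold $U$ \cite{Hormander}, \cite{Fbook}. A compact set defined by weak plurisubharmonic inequalities is $\cO(U)$-convex. A compact $\cO(U)$-convex set has a basis of Stein neighborhoods. On such a set, holomorphic sections of a vector bundle on $U$ are uniform limits of global ones (the Oka--Weil theorem).

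We write $|\cdot|$ for the Euclidean norm, $\langle t,x\rangle=\sum t_i\bar x_i$, and $\Sigma$ for the unit sphere in $\C^\ell$.

\begin{lemma}\label{lem:poly}
Let $\ell,D\ge1$ be integers and $\eta>0$. There are polynomial maps $v,v_\alpha\colon\C^\ell\to\C^\ell$, where $\alpha$ runs over the multi-indices with $|\alpha|\le D$, such that $v$ is homogeneous of positive degree and
\[
 v(t)\ne0,\qquad |v_\alpha(t)-\bar t^{\,\alpha}v(t)|\le\eta\,|v(t)|\qquad\text{for all } t\in\Sigma .
\]
\end{lemma}

Homogeneous polynomials of nearly constant size on the sphere originate with Ryll and Wojtaszczyk \cite{RW}. The lower bound on $|v|$ needed below can be deduced from the quantitative transversality theorems of Donaldson \cite{Donaldson} and Auroux \cite{Auroux}. As a weak bound suffices, we give a direct proof using the Lov\'asz local lemma \cite[Chapter 5]{AS}. That lemma concerns finitely many events of probability at most $\theta$, each of which is independent of the family formed by all but at most $b$ of the others. If $3\theta(b+1)\le1$, then with positive probability none of them occurs.

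\begin{proof}
Let $N\ge 2D$ be a large integer. The letter $C$ denotes constants depending only on $\ell$. For $t,x\in\Sigma$ put $\dist(t,x)=(1-|\langle t,x\rangle|^2)^{1/2}$. This is a metric on $\CP^{\ell-1}$ in which a ball of radius $a\le1$ has normalized volume $a^{2\ell-2}$. Choose unit vectors $x_j$ representing a maximal $N^{-1/2}$-separated subset of $\CP^{\ell-1}$. By comparison of volumes, a ball of radius $RN^{-1/2}$ contains at most $(2R+1)^{2\ell-2}$ of them. Writing $\lambda_j=\langle t,x_j\rangle$ and $d_j=\dist(t,x_j)$, we obtain for all $t\in\Sigma$
\begin{equation}\label{eq:gauss}
 |\lambda_j|\le\exp(-d_j^2/2),\qquad \sum_j\bigl(1+\sqrt N d_j\bigr)\exp(-Nd_j^2/4)\le C .
\end{equation}
For vectors $w_j$ in the unit ball of $\C^\ell$, to be chosen later, set
\[
 v(t)=\sum_j\langle t,x_j\rangle^Nw_j,\qquad
 v_\alpha(t)=\sum_j\bar x_j^{\,\alpha}\langle t,x_j\rangle^{N-|\alpha|}w_j .
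\]
On $\Sigma$ we have $|\lambda_j\bar t-\bar x_j|=d_j$, and hence $|\lambda_j^{|\alpha|}\bar t^{\,\alpha}-\bar x_j^{\,\alpha}|\le|\alpha|d_j$. Since $N-|\alpha|\ge N/2$, \eqref{eq:gauss} gives
\[
 |v_\alpha(t)-\bar t^{\,\alpha}v(t)|\le D\sum_jd_j|\lambda_j|^{N-|\alpha|}\le CDN^{-1/2}.
\]
It therefore suffices to choose the $w_j$, for large $N$, so that $|v|\ge N^{-1/4}$ on $\Sigma$.

Take the $w_j$ independent and uniformly distributed in the unit ball. The sets $\Sigma_j=\{t\in\Sigma: d_j\le N^{-1/2}\}$ cover $\Sigma$. Put $R=\log N$ and
\[
 I_j=\{i:\dist(x_i,x_j)\le(R+1)N^{-1/2}\},\qquad v^j(t)=\sum_{i\in I_j}\langle t,x_i\rangle^Nw_i .
\]
If $t\in\Sigma_j$ and $i\notin I_j$, then $d_i\ge RN^{-1/2}$. So by \eqref{eq:gauss}, for large $N$,
\begin{equation}\label{eq:tail}
 |v-v^j|\le C\exp(-R^2/4)\le N^{-1/4}\quad\text{on }\Sigma_j .
\end{equation}
Let $\cB_j$ be the event that $|v^j|<2N^{-1/4}$ somewhere on $\Sigma_j$.

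To estimate its probability, fix all $w_i$ with $i\neq j$. A point $t\in\Sigma_j$ has the form $t=\lambda_j(x_j+N^{-1/2}y)$, where $y\perp x_j$, $|y|\le2$ and $|\lambda_j|^N\ge(1-1/N)^{N/2}\ge1/2$. Then
\[
 v^j(t)=\lambda_j^N\bigl(w_j+h(y)\bigr),\qquad
 h(y)=\sum_{i\in I_j\setminus\{j\}}\langle x_j+N^{-1/2}y,x_i\rangle^Nw_i .
\]
By homogeneity and \eqref{eq:gauss}, $|h(y)|\le C(1+|y|^2/N)^{N/2}\le C\exp(|y|^2/2)$. By the Cauchy estimates, $h$ is $C$-Lipschitz on the ball $\{|y|\le2\}$, which has real dimension $2\ell-2$. For $0<\varepsilon<1$, the $\varepsilon$-neighborhood of the image of this ball under $-h$ thus has volume at most $C\varepsilon^{-(2\ell-2)}\varepsilon^{2\ell}=C\varepsilon^2$. The event $\cB_j$ forces $w_j$ into this neighborhood with $\varepsilon=4N^{-1/4}$. Hence $\cB_j$ has probability at most $CN^{-1/2}$.

The event $\cB_j$ is independent of the family of all $\cB_i$ with $I_i\cap I_j=\emptyset$, and this excludes at most $(4\log N+5)^{2\ell-2}$ indices. For large $N$ the local lemma gives a choice of the $w_j$ for which no $\cB_j$ occurs. By \eqref{eq:tail} we then have $|v|\ge N^{-1/4}$ on $\Sigma$.
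\end{proof}

The next two statements share the following data:
\begin{equation}\label{eq:data}
\begin{gathered}
 U\text{ is a Stein manifold},\qquad t\colon U\to\C^\ell\text{ is holomorphic},\qquad \ell\ge1,\\
 K\subset\{|t|\le1\}\text{ is compact and $\cO(U)$-convex},\qquad L=K\cap\{|t|=1\}.
\end{gathered}
\end{equation}
The set $L$ need not have small Stein neighborhoods. It acquires them when $\bar t$ is treated as an independent variable.

\begin{lemma}\label{lem:frame}
Assume \eqref{eq:data}, and let $E$ be a holomorphic vector bundle of rank $r$ on $U$. Every frame $\Phi$ of $E$ over $L$ is homotopic through frames to one of the form
\[
 \Phi'=\sum_{|\alpha|\le D}\bar t^{\,\alpha}a_\alpha,
\]
where the $a_\alpha$ are holomorphic sections of $\Hom(\C^r,E)$ on $U$.
\end{lemma}

\begin{proof}
Consider the compact set
\[
 \Gamma=\{(y,\tau)\in U\times\C^\ell: y\in L,\ \tau=\overline{t(y)}\}.
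\]
It is defined by the conditions $y\in K$ and $(t(y),\tau)\in\{(x,\bar x):x\in\Sigma\}$. The last set is a compact subset of a totally real linear subspace of $\C^{2\ell}$, so it is polynomially convex. Hence $\Gamma$ is $\cO(U\times\C^\ell)$-convex.

The projection identifies $\Gamma$ with $L$. Thus $\Phi$ is a frame over $\Gamma$ of the pullback of $E$ to $U\times\C^\ell$, and it extends to a continuous frame over a Stein neighborhood of $\Gamma$. By the Oka principle it is homotopic to a holomorphic frame there. Approximate this frame uniformly on $\Gamma$ by a global holomorphic section of the pullback of $\Hom(\C^r,E)$. Then expand that section in a power series in $\tau$ and truncate. If the approximation is close, the result $\sum a_\alpha(y)\tau^\alpha$ is a frame over $\Gamma$ in the same homotopy class. Finally put $\tau=\overline{t(y)}$.
\end{proof}

The following proposition is the main analytic step.

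\begin{proposition}\label{prop:key}
Assume \eqref{eq:data}. Let $E$ be a complex vector bundle of rank $r\ge\ell$ near $K$, and $\Phi$ a frame over $L$. There are a Stein neighborhood $U'$ of $K$ and closed complex submanifolds $Z_1,Z_2\subset U'$ of codimension $r$, both disjoint from $L$, such that $c_r(E,\Phi)$ corresponds to $[Z_1]-[Z_2]$ under \eqref{eq:PD}. The set $t(Z_2)$ is finite, and $Z_2$ is empty if $r>\ell$.
\end{proposition}

\begin{proof}
Choose a Stein neighborhood $U'$ of $K$ on which $E$ is defined; note that $K$ is $\cO(U')$-convex. Give $E$ a holomorphic structure and a hermitian metric. By Lemma \ref{lem:frame} we may assume that $\Phi=\sum_{|\alpha|\le D}\bar t^{\,\alpha}a_\alpha$ with $a_\alpha$ holomorphic on $U'$. There are constants $c_0,C_0>0$ such that on $L$
\[
 |\Phi\xi|\ge c_0|\xi|\quad(\xi\in\C^r),\qquad \sum_\alpha\|a_\alpha\|\le C_0 .
\]
Apply Lemma \ref{lem:poly} with $\eta=c_0/(2C_0)$, and regard $v$ and $v_\alpha$ as maps to $\C^r$ by means of the inclusion $\C^\ell\subset\C^r$. Then
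\[
 s=\sum_{|\alpha|\le D}a_\alpha\,(v_\alpha\circ t)
\]
is a holomorphic section of $E$ on $U'$. On $L$ it satisfies
\[
 |s-\Phi\,(v\circ t)|\le C_0\,\eta\,|v\circ t|\le\tfrac12\,|\Phi\,(v\circ t)| .
\]
So $s|_L$ is homotopic to $\Phi\,(v\circ t)$ through sections without zeros. Lemma \ref{lem:add} gives
\begin{equation}\label{eq:diff}
 c_r(E,\Phi)=e(E,s)-e(K\times\C^r,v\circ t).
\end{equation}

After shrinking $U'$, the bundle $E$ is generated by finitely many holomorphic sections. By Sard's theorem, adding a suitable small linear combination of them makes $s$ transverse to the zero section. Let $Z_1$ be the zero set of this new section. Let $Z_2=\{v\circ t=a\}\subset U'$, where $a\in\C^r$ is a small regular value of $v\circ t$. These small perturbations do not change the classes in \eqref{eq:diff}, which proves the first assertion.

If $r>\ell$, the map $v\circ t$ is nowhere a submersion, so $Z_2=\emptyset$. If $r=\ell$, the homogeneous map $v$ vanishes only at the origin. It is therefore proper and has finite fibres, so $t(Z_2)$ is finite.
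\end{proof}

To produce the map $t$ we use Grauert tubes. Let $B$ be a complex manifold of dimension $d\ge1$, and let $\overline B$ be the same manifold with the conjugate complex structure. The diagonal $\Delta\subset B\times\overline B$ is totally real. Hence the squared distance $\psi$ to $\Delta$, taken in any hermitian metric, is smooth and strongly plurisubharmonic on a neighborhood of $\Delta$.

\begin{lemma}\label{lem:tube}
Let $\Delta_0\subset\Delta$ be compact, and let $G$ be an open neighborhood of $\Delta_0$ in $B\times\overline B$. There are an open set $P$ with $\Delta_0\subset P\subset G$ and a proper holomorphic map
\[
 g\colon P\longrightarrow\{x\in\C^{2d}:|x_1|<2,\dots,|x_{2d}|<2\}
\]
with finite fibres, such that $|g|<1$ on $\Delta_0$.
\end{lemma}

\begin{proof}
The totally real submanifold $\Delta\cap G$ has a Stein neighborhood $J\subset G$ \cite{GrauertLevi}. By Bishop's theorem (\cite{Bishop}, \cite[Section VII.C]{GR}), every compact subset of a Stein manifold of dimension $\ell$ lies in a special analytic polyhedron. This means a relatively compact union of connected components of a set $\{|h_1|<1,\dots,|h_\ell|<1\}$ defined by exactly $\ell$ holomorphic functions. Let $P\Subset J$ be such a polyhedron containing $\Delta_0$, with $\ell=2d$. The map $(h_1,\dots,h_{2d})$ from $P$ to the unit polydisc is proper, and its fibres are finite since $J$ is Stein. Take $g=2(h_1^a,\dots,h_{2d}^a)$ with a large integer $a$.
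\end{proof}

\section{Proof of Theorem \ref{th:main} and Corollary \ref{cor:oka}}\label{sec:proof}

Both results follow from the next theorem, in which $M$ need only be proper over $B$.

\begin{theorem}\label{th:technical}
Let $\pi\colon X\to B$ be a holomorphic map, where $\dim X=n$ and $\dim B=d\ge1$. Let $\rho$ be a $\pi$-convex function on $X$ such that $\pi$ is proper on $\{\rho\le c\}$ for some $c>0$. Put $M=\{\rho\le0\}$, and let $0\le p\le n-d$. For every $z\in H_{2p}(X,X\setminus M)$ there are $p$-dimensional Stein manifolds $V_1,V_2$ and holomorphic maps $f_i\colon V_i\to X$, with $f_i^{-1}(M)$ compact, such that
\[
 \nu z=f_{1*}[V_1]-f_{2*}[V_2].
\]
The integer $\nu\ge1$ depends only on $n$, and one can take $\nu=1$ when $n=2$ and $d=p=1$. The set $\pi(f_2(V_2))$ is finite, and $V_2$ is empty if $p<n-d$.
\end{theorem}

\begin{proof}
By excision, $z$ is represented by a singular chain $\zeta$ whose support $|\zeta|$ lies in $\{\rho<c\}$ and whose boundary lies in $\{\rho>0\}$. Choose $\delta\in(0,c)$ such that $\rho>\delta$ on $|\partial\zeta|$.

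\emph{Step 1: a Stein domain over $X$.} Put $\Delta_0=\{(b,b):b\in\pi(|\zeta|)\}$. Choose a compact neighborhood $G_0$ of $\Delta_0$ in $B\times\overline B$ near which $\psi$ is smooth and strongly plurisubharmonic. Consider the holomorphic map
\[
 \wt\pi\colon X\times\overline B\to B\times\overline B,\qquad\wt\pi(x,b)=(\pi(x),b),
\]
and let $\pr\colon X\times\overline B\to X$ be the projection. The set $Q=\wt\pi^{-1}(G_0)\cap\{\rho\circ\pr\le c\}$ is compact by the properness assumption. At a point of $Q$, the Levi form of $\psi\circ\wt\pi$ is semipositive with kernel $\ker d\pi\times\{0\}$. On this kernel the Levi form of $\rho\circ\pr$ is positive definite. By compactness, there is $C>0$ such that
\[
 \phi=\rho\circ\pr+C\,\psi\circ\wt\pi
\]
is strongly plurisubharmonic at every point of $Q$.

Apply Lemma \ref{lem:tube} with $G=\mathring G_0\cap\{C\psi<\delta\}$ to obtain $P$ and $g$, and set
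\[
 U=\{y\in\wt\pi^{-1}(P):\phi(y)<c\}\subset Q,\qquad t=g\circ\wt\pi\colon U\to\C^{2d}.
\]
The function
\[
 \frac1{c-\phi}+\sum_{i=1}^{2d}\frac1{4-|t_i|^2}
\]
is strongly plurisubharmonic on $U$. It is an exhaustion function because $g$ is proper and $Q$ is compact. So $U$ is a Stein manifold of dimension $n+d$. The sets
\[
 K=\{y\in U:\phi(y)\le\delta,\ |t(y)|\le1\},\qquad L=K\cap\{|t|=1\}
\]
satisfy \eqref{eq:data} with $\ell=2d$.

\emph{Step 2: lifting the class.} Let $U^-=\{y\in U:|t(y)|<1\}$. If $y\in U^-$ and $\pr(y)\in M$, then $\phi(y)<\delta$ by the choice of $G$, so $y\in K$. Thus we have a map of pairs
\begin{equation}\label{eq:pairs}
 \pr\colon(U^-,U^-\setminus K)\longrightarrow(X,X\setminus M).
\end{equation}
The smooth section $\sigma(x)=(x,\pi(x))$ of $\pr$ satisfies $\wt\pi\circ\sigma\in\Delta_0$ and $\phi\circ\sigma=\rho$ on $|\zeta|$. Hence it maps $|\zeta|$ into $U^-$ and $|\partial\zeta|$ into $U^-\setminus K$. The chain $\sigma\zeta$ defines a class $\tilde z\in H_{2p}(U^-,U^-\setminus K)$ with $\pr_*\tilde z=z$. Since $U^-$ is a neighborhood of $K\setminus L$ in $U\setminus L$, excision and \eqref{eq:PD} give
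\[
 H_{2p}(U^-,U^-\setminus K)\cong H_{2p}(U\setminus L,U\setminus K)\cong H^{2r}(K,L),\qquad r=n+d-p .
\]
Let $w\in H^{2r}(K,L)$ correspond to $\tilde z$. The hypothesis $p\le n-d$ says precisely that $r\ge\ell$.

\emph{Step 3: the cycles.} By Lemma \ref{lem:bundle} we can write $\nu w=c_r(E,\Phi)$. As $r\le n+d\le2n$, passing to a common multiple makes $\nu$ depend only on $n$. Proposition \ref{prop:key} gives submanifolds $Z_1,Z_2\subset U'$ with $\nu\tilde z=[Z_1]-[Z_2]$. The manifolds $V_i=Z_i\cap U^-$ are Stein of dimension $p$. Let $f_i=\pr|_{V_i}$.

Since $Z_i$ misses $L$, the compact set $Z_i\cap K$ lies in $V_i$. It contains the closed set $f_i^{-1}(M)$, which is therefore compact. Applying \eqref{eq:pairs} we obtain $\nu z=f_{1*}[V_1]-f_{2*}[V_2]$. The assertions about $V_2$ follow from those about $Z_2$, because $g$ has finite fibres.

Finally let $n=2$ and $d=p=1$, so that $\dim U=3$ and $r=\ell=2$. By Lemma \ref{lem:bundle} we can take $\nu=1$ once we know that
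\[
 H^6(K,L;\Z/2)\cong H_0(U\setminus L,U\setminus K;\Z/2)=0 .
\]
If this group were nonzero, some component $O$ of $U\setminus L$ would be contained in $K$. Then $|t|<1$ on $O$ and $|t|=1$ on $\partial O$. The nonempty fibres of $t\colon O\to\C^2$ would be compact analytic sets of positive dimension, which is impossible in a Stein manifold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Replace $X$ by a relatively compact open neighborhood of $M$. Then $\{\rho\le c\}$ is compact for small $c>0$. By \eqref{eq:PD} we have $H^{2k}(M)\cong H_{2p}(X,X\setminus M)$, and $p=n-k\le n-d$ with $d=q-1$. Theorem \ref{th:technical} gives the statement on integral classes. Since $M$ is a compact manifold with boundary, every rational class has an integral multiple.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:oka}]
We may assume that $\dim B\ge1$. Let $p=\dim S$. Choose a strongly plurisubharmonic exhaustion function $\rho$ on $S$ which is negative on $\overline\Omega$, and put $S_0=\{\rho\le0\}$. Apply Theorem \ref{th:technical} to $X=S\times B$, the projection $\pi\colon X\to B$, the set $M=S_0\times B$, and the class $z=(\mathrm{id},F)_*[S]$ of the graph of $F$. Write $f_1=(g,h)$ and $V=g^{-1}(\Omega)$. The map $g\colon V\to\Omega$ is proper because $g^{-1}(S_0)$ is compact, and it is finite because $V_1$ is Stein.

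Let $\beta\in H^j(B)$ with $j>0$. Take the cap product of the identity $\nu z=f_{1*}[V_1]-f_{2*}[V_2]$ with $\pi^*\beta$, project to $H_{2p-j}(S,S\setminus S_0)\cong H^j(S_0)$, and restrict to $\Omega$. The left side becomes $\nu F^*\beta$, and the first term on the right becomes $g_!h^*\beta$. The second term becomes zero, since $\pi\circ f_2$ has finite image.
\end{proof}

We shall also need the following version, which includes odd degrees.

\begin{corollary}\label{cor:odd}
Let $X$, $\pi$ and $M$ be as in Theorem \ref{th:technical}, and let $z\in H_j(X,X\setminus M;\Q)$ with $j\le2(n-d)$. There are a Stein manifold $V$ of dimension $\lceil j/2\rceil$ and a holomorphic map $f\colon V\to X$, with $f^{-1}(M)$ compact, such that $z\in f_*H_j(V,V\setminus f^{-1}(M);\Q)$.
\end{corollary}

\begin{proof}
For even $j$, apply Theorem \ref{th:technical} to an integral multiple of $z$ and take $V=V_1\sqcup V_2$.

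Let $j$ be odd. The map $\pi\times\mathrm{id}\colon X\times\C^*\to B\times\C^*$ and the pullback of $\rho$ satisfy the same hypotheses, with the same value of $n-d$. By the even case, $z\times[S^1]=F_*y$ for a holomorphic map $F=(f,h)\colon V\to X\times\C^*$, where $\dim V=(j+1)/2$ and $f^{-1}(M)$ is compact. If $\gamma$ generates $H^1(\C^*)$, then $z=\pm f_*(h^*\gamma\smallfrown y)$.
\end{proof}

\section{Proof of Theorem \ref{th:proj} and its complements}\label{sec:proj}

We use the following approximation theorem of Demailly, Lempert and Shiffman \cite[Corollary 1.7]{DLS}. Let $f\colon V\to Y$ be a holomorphic map from a Stein manifold to a projective manifold, and let $V_0\Subset V$ be a domain. Then $f$ is a uniform limit on $V_0$ of holomorphic maps whose images lie in algebraic subsets of $Y$ of dimension at most $\dim V$.

\begin{proof}[Proof of Theorem \ref{th:proj}]
Define $X=Y\setminus A$, $\pi$ and $\rho$ by \eqref{eq:AN} with $q=k+1$. Subtract a constant from $\rho$ so that $\rho<0$ on $Y\setminus T$. Then $M=\{\rho\le0\}$ is compact and $Y\setminus M\Subset T$.

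Let $z\in H_j(Y;\Q)$ with $j\le2p$. Apply Corollary \ref{cor:odd}, with $d=k$, to the image of $z$ in $H_j(Y,Y\setminus M;\Q)\cong H_j(X,X\setminus M;\Q)$. We obtain $f\colon V\to Y$ with $\dim V\le p$. Choose a neighborhood $V_0\Subset V$ of the compact set $C=f^{-1}(M)$ with finitely many components. By excision, the image of $z$ in $H_j(Y,T;\Q)$ equals $f_*y$ for some $y\in H_j(V_0,V_0\setminus C;\Q)$.

Approximate $f$ uniformly on $V_0$ by a map $f'$ whose image lies in an algebraic set $W_z$ of dimension at most $p$. Since $f(V_0\setminus C)\subset Y\setminus M\Subset T$, a close approximation $f'$ is homotopic to $f$ as a map of pairs $(V_0,V_0\setminus C)\to(Y,T)$. Therefore $f_*y=f'_*y$, and this class maps to zero in $H_j(Y,W_z\cup T;\Q)$. By the exact sequence of the pair, $z$ comes from $H_j(W_z\cup T;\Q)$. Let $W$ be the union of the sets $W_z$, where $z$ runs over bases of the groups $H_j(Y;\Q)$ with $j\le2p$.

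A cycle in $W\cup T$ has intersection number zero with every cycle in $Y\setminus(W\cup T)$. Hence its Poincar\'e dual vanishes on that set, which is the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:curves}]
Choose a smooth linear section $Y'\subset Y$ of dimension two which meets $T$. By the Lefschetz hyperplane theorem, $Y'$ is connected and $H_2(Y')\to H_2(Y)$ is surjective. So we may assume that $Y$ is a surface.

We claim that some ample line bundle has two sections whose common zeros lie in $T$. Let $C=\{\sigma=0\}$ be a smooth connected hyperplane section meeting $T$. Let $g$ be its genus, and fix $x_0\in C\cap T$. The classes of the divisors $\sum_{i=1}^g(x_i-x_0)$ with $x_i\in C\cap T$ fill a set with nonempty interior in the Jacobian of $C$. Multiplication by a large integer $a$ maps this set onto the Jacobian. Consequently every line bundle on $C$ of degree at least $ag$ has a section whose zeros all lie in $T$. For large $b$, such a section of $\cO(bC)|_C$ extends to a section $s_1$ on $Y$ by Serre's vanishing theorem. The sections $s_0=\sigma^b$ and $s_1$ prove the claim.

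Now repeat the proof of Theorem \ref{th:proj} with integer coefficients and $j=2$, using the case $\nu=1$ of Theorem \ref{th:technical}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Embed $Y$ in $\CP^N$, and let $\mathbb G$ be the Grassmannian of linear subspaces of codimension $p-1$. Since $\dim A\le p-2$, the subspaces disjoint from $A$ form a nonempty Zariski open set $\mathbb G_0$, and they cover $Y\setminus A$. Choose an open neighborhood $T'$ of $A$ which deformation retracts onto $A$, so that $H_{2p}(T';\Q)=0$. By compactness there is a connected open set $\mathbb G_1\Subset\mathbb G_0$ whose members cover $Y\setminus T'$. Put
\[
 \Omega=Y\cap\bigcup_{\Lambda\in\mathbb G_1}\Lambda,\qquad T=Y\setminus\overline\Omega .
\]
Then $\Omega$ is open and contains $Y\setminus T'$, and $T$ is a neighborhood of $A$.

We first show that $Z_{\rm reg}\cap\Omega$ is connected for every irreducible algebraic variety $Z\subset Y$ of dimension $p$. The incidence variety
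\[
 I=\{(x,\Lambda)\in Z_{\rm reg}\times\mathbb G:x\in\Lambda\}
\]
is a connected complex manifold, being a bundle of Grassmannians over $Z_{\rm reg}$. By Bertini's theorems, the projection $I\to\mathbb G$ is a surjective submersion with connected fibres over a nonempty Zariski open set $\mathbb G'$. Since $\mathbb G_1\cap\mathbb G'$ is connected, so is its preimage in $I$. That preimage is dense in the preimage of $\mathbb G_1$, which is therefore connected as well. Its projection to $Z_{\rm reg}$ is $Z_{\rm reg}\cap\Omega$. Thus $Z\cap\Omega$ is an irreducible analytic subset of $\Omega$.

Let $z\in H_{2p}(Y;\Q)$ come from $W\cup T$, and let $u\in H^{2k}(Y;\Q)$ be its Poincar\'e dual. Then $u$ vanishes on $\Omega\setminus W$, so $u|_\Omega$ comes from $H^{2k}(\Omega,\Omega\setminus W;\Q)$. This group is the Borel--Moore homology of $W\cap\Omega$ in degree $2p$, and it is spanned by the $p$-dimensional irreducible components of $W\cap\Omega$. By the previous paragraph these are the traces on $\Omega$ of components of $W$. Hence there is an algebraic class $z'$ such that the dual of $z-z'$ vanishes on $\Omega$, which is a neighborhood of $Y\setminus T'$. By \eqref{eq:PD}, $z-z'$ maps to zero in $H_{2p}(Y,T';\Q)$. Since $H_{2p}(T';\Q)=0$, we conclude that $z=z'$.
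\end{proof}

\section{Examples}\label{sec:examples}

The following examples show that the hypotheses of Theorem \ref{th:main} are needed.

\begin{example}[The bound on $k$]
Let $B$ be an abelian variety of dimension $q-1$, and let $M$ be the product of $B$ with a closed ball. This is a fibred $q$-complete domain. An analytic cycle of codimension $k$ meets a general slice $B\times\{x\}$ properly, so its class in $H^{2k}(M;\Q)=H^{2k}(B;\Q)$ is of type $(k,k)$. For $1\le k\le q-2$ we have $H^{k+1,k-1}(B)\neq0$, and hence some rational classes are not analytic.
\end{example}

\begin{example}[Compactness]
Let $Y$ be an abelian variety of dimension $n=p+k$ with $p,k\ge1$, and let $A\subset Y$ be a smooth complete intersection of dimension $p-1$. The manifold $X=Y\setminus A$ is $q$-complete with $q=k+1$, and $H^{2k}(X;\Q)\cong H^{2k}(Y;\Q)$. By Theorem \ref{th:main}, every class in this group is analytic near every compact subset of $X$. On the other hand, a $p$-dimensional analytic cycle in $X$ extends to $Y$ by the Remmert--Stein theorem. So a class which is not of type $(k,k)$ on $Y$ is not analytic on $X$.

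For $p\ge2$ we have $q<n$ and $2k<n+q-1$. Thus for open manifolds the question from \cite{FSS} has a negative answer in degree $2q-2$, even when the answer is affirmative on each member of an exhaustion.
\end{example}

\begin{example}[The map $\pi$]
Let $\varpi\colon Y\to C$ be a primary Kodaira surface. It is a principal bundle over an elliptic curve $C$ whose fibre $F$ is an elliptic curve with $[F]=0$ in $H_2(Y;\Q)$. Let $O$ be a small coordinate ball around a point $y_0$, with $\varpi(\overline O)$ contained in a small open disc $D\subset C$. The surface $Y\setminus\{y_0\}$ is connected and noncompact, hence $2$-complete \cite{Demailly}. So there is a $2$-complete domain $M$ containing $Y\setminus O$.

Let $Z$ be an irreducible closed curve in $Y\setminus\overline O$. Since $H_2(Y\setminus\overline O)\cong H_2(Y)$, the curve $Z$ has intersection number zero with every fibre over $C\setminus D$. By positivity of intersections, $Z$ is either such a fibre or is contained in $\varpi^{-1}(D)$. In both cases it has intersection number zero with every $2$-cycle lying over $C\setminus\overline D$.

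The bundle is smoothly trivial over $C\setminus\overline D$. Choose loops $\gamma_1,\gamma_2$ in $C\setminus\overline D$ and $\alpha_1,\alpha_2$ in $F$, each pair meeting transversely in one point. The tori $\gamma_1\times\alpha_1$ and $\gamma_2\times\alpha_2$ have intersection number $\pm1$. Hence the class in $H^2(M;\Q)$ dual to $\gamma_1\times\alpha_1$ is not analytic. So for $k=q-1=1$, Theorem \ref{th:main} does not extend to all $q$-complete domains.
\end{example}

\end{document}
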